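\documentclass[]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calT}{\mathcal T}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{Curves with Prescribed Pl\"ucker Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The Pl\"ucker formulas relate the genus of a curve in $\bbP^r$ to the degrees and the numbers of cusps of its associated curves. It is a classical problem to decide which of their solutions come from curves. We solve this problem in every dimension $r$ once the degree exceeds an explicit linear function of the genus: every solution occurs, and it occurs on every smooth curve of that genus. More generally, we construct linear series on an arbitrary curve for which the entire list of ramification sequences is prescribed. Our method is to find one series whose Wronskian is a perfect power and which moves in the expected dimension, and then to split its ramification points.
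\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A nondegenerate curve in projective space determines a sequence of \emph{associated curves}, traced out by its tangent lines, its osculating planes, and so on. Their degrees and numbers of cusps are the \emph{Pl\"ucker characters} of the curve, and the Pl\"ucker formulas give linear relations among them. Which solutions of these relations are realized is an old question. For plane curves it was studied by Lefschetz (\cite{Lefschetz}), and Zariski (\cite{Zariski}) showed that a numerically admissible curve need not exist. We refer to \cite{GLS} for the large literature on the planar case.

In higher dimensions the question belongs to the theory of ramification of linear series. Eisenbud and Harris (\cite{EHCuspidal}) reduced the case of genus zero to Schubert calculus. In any genus they determined which ramification can be imposed at general points of a general curve (\cite[Proposition 1.2]{EHKodaira}). Ramification at a moving point of a general curve was studied by Farkas (\cite{Farkas}) and by Farkas and Tarasca (\cite{FarkasTarasca}). These results leave part of the ramification unassigned. Prescribing \emph{all} of it in positive genus has been achieved in some special situations. For maps to $\bbP^1$, functions with only odd ramification were constructed by Fried, Klassen, and Kopeliovich (\cite{FKK}) and by Artebani and Pirola (\cite{ArtebaniPirola}). In $\bbP^3$, Bryant (\cite{Bryant}) embedded every curve as a contact curve, for which only the curve of tangent lines has cusps. To our knowledge there has been no existence theorem for arbitrary characters in dimension at least three and positive genus. The purpose of this paper is to prove one.

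Let $X$ be a smooth, connected, complex projective curve of genus $g$, and let $f: X\to \bbP^r$ be a map whose image spans $\bbP^r$. For $0\leq k\leq r-1$, the $k$-th associated curve sends a point of $X$ to its osculating $k$-plane. Denote by $d_k$ its degree in the Pl\"ucker embedding and by $\beta_k$ its total ramification. Thus $d_0$ is the degree of $f$ and $\beta_0$ counts the cusps of $f$. Setting $d_{-1} = d_r = 0$, the Pl\"ucker formulas (\cite[Chapter 2.4]{GriffithsHarris}) read
\begin{equation}
\label{eq:plucker}
\beta_k = 2g-2 + 2d_k - d_{k-1} - d_{k+1}, \qquad 0\leq k\leq r-1.
\end{equation}
A point of $X$ is called \emph{stationary} if some associated curve is ramified there. It is \emph{simple of type $k$} if the $k$-th associated curve is simply ramified there and the others are unramified. Our first result says that in large degree there is no constraint beyond \eqref{eq:plucker}.

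\begin{theorem}
\label{thm:plucker}
Let $X$ be any curve of genus $g$ and let $r\geq 2$. Let $d_0, \ldots, d_{r-1}$ be integers with
$$ d_0 \geq 15 (r+1)^8 (g+1). $$
Then there exists a nondegenerate map $f: X\to \bbP^r$ whose associated curves have degrees $d_0,\ldots, d_{r-1}$ if and only if the numbers $\beta_k$ defined by \eqref{eq:plucker} are all nonnegative. In that case $f$ can be chosen to be birational onto its image and to have only simple stationary points.
\end{theorem}

A lower bound for $d_0$ that is linear in $g$ cannot be avoided. Indeed, by the Brill--Noether theorem a general curve has no nondegenerate map to $\bbP^r$ of degree less than $r + rg/(r+1)$.

We deduce Theorem~\ref{thm:plucker} from a result that allows arbitrary local behavior. A \emph{ramification sequence} is a sequence of integers $\alpha = (\alpha_0, \ldots, \alpha_r)$ with $0\leq \alpha_0\leq \cdots \leq \alpha_r$. Its \emph{weight} is $|\alpha| = \sum_j \alpha_j$. A linear series of rank $r$ has such a sequence at each point, and the sum of all the weights is divisible by $r+1$ (see Section~\ref{subsec:series}).

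\begin{theorem}
\label{thm:main}
Let $r\geq 1$, and let $\alpha^1, \ldots, \alpha^n$ be nonzero ramification sequences with $\alpha^i_0 = 0$ such that $\sum_i |\alpha^i|$ is divisible by $r+1$. Set $w = \max_i \alpha^i_r$, and suppose that
$$ n \geq 14 (r+1)^8 (g + 1 + \log_2 w), \qquad \sum_{i=1}^n \alpha^i_r \geq (r+1)^4 w. $$
Then every curve $X$ of genus $g$ carries a base point free linear series of rank $r$ that has exactly $n$ ramification points, with ramification sequences $\alpha^1, \ldots, \alpha^n$. Moreover, the space of such series on $X$ has an irreducible component of the expected dimension $n - r(r+2)g$.
\end{theorem}

For example, the theorem applies when all $\alpha^i$ are equal and $n$ is a large multiple of $r+1$. Hence any given type of ramification point occurs, on any curve, as the only type of ramification point of some map to $\bbP^r$. Note that the Brill--Noether number adjusted for the ramification is always $-r(r+2)g$ here. For $g>0$ the positions of the points are therefore part of what has to be found.

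We do not settle the problem below the stated bounds, and we say nothing about the multiple points of the image. The constants have not been optimized.

The proof has two steps. First, a ramification point can be split into a cluster of points whenever the Littlewood--Richardson rule allows it, provided that the series we start from moves in a family of the expected dimension. This use of a dimension bound follows the smoothing theorem of Eisenbud and Harris (\cite{EHLimit}), and the local picture is that of \cite{EHMeet}. We give a direct proof. It then suffices to find a single starting series in the expected dimension whose points can be split into points of any prescribed types. For this we want each of its weights to be divisible by $r+1$, that is, we want its Wronskian to be an $(r+1)$-st power. The second step constructs such a series, with $O(r^3(g+1))$ ramification points, on every curve. It begins by solving homogeneous equations for a power of a section, as is done for squares of spinors in \cite{ArtebaniPirola}. The main point is to deform that solution to one where the equations are transverse.

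Here is the plan of the paper. In Section~\ref{sec:preliminaries} we collect the facts we need about linear series and Schubert calculus. In Section~\ref{sec:splitting} we study colliding ramification points and prove the splitting criterion. In Section~\ref{sec:seed} we construct the starting series. In Section~\ref{sec:existence} we prove Theorems~\ref{thm:plucker} and~\ref{thm:main}. Finally, in Section~\ref{sec:examples} we spell out the case of space curves and the case of a single stationary type.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout the paper we fix $r\geq 1$ and write $N = r+1$.

\subsection{Linear series and Wronskians}
\label{subsec:series}

A \emph{linear series} of rank $r$ and degree $d$ on $X$ is a pair $(L, V)$, where $L$ is a line bundle of degree $d$ and $V\subset H^0(X, L)$ has dimension $N$. The orders at a point $x$ of the nonzero sections in $V$ form the \emph{vanishing sequence} $a_0 < \cdots < a_r$. The ramification sequence at $x$ is given by $\alpha_j = a_j - j$. Each $a_j$ is upper semicontinuous in families.

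If meromorphic germs $f_0, \ldots, f_r$ have distinct orders $a_0, \ldots, a_r$, then their Wronskian satisfies
\begin{equation}
\label{eq:order}
\operatorname{ord} \Wr(f_0, \ldots, f_r) = \sum_{j=0}^r (a_j - j).
\end{equation}
The Wronskian of a basis of $V$ is a nonzero section of $L^{N}\otimes K_X^{Nr/2}$. It follows that
\begin{equation}
\label{eq:total}
\sum_{x\in X} |\alpha(x)| = N(d + rg - r).
\end{equation}

If $V$ is base point free, the $k$-th associated curve of the corresponding map has ramification index $\alpha_{k+1} - \alpha_k$ at $x$ (\cite[Chapter 2.4]{GriffithsHarris}). Hence a simple stationary point of type $k$ has ramification sequence
$$ \epsilon_k = (0, \ldots, 0, 1, \ldots, 1) $$
with $k+1$ zeros, and $|\epsilon_k| = r-k$.

\subsection{Spaces of linear series with prescribed ramification}
\label{subsec:spaces}

Let $\alpha^1, \ldots, \alpha^n$ be ramification sequences whose total weight is divisible by $N$, and define $d$ by $\sum_i |\alpha^i| = N(d+rg-r)$. Let $G^r_d(X)$ be the variety of linear series of rank $r$ and degree $d$. Denote by
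$$ \calZ(\alpha^1, \ldots, \alpha^n)\subset G^r_d(X)\times X^n $$
the locus where the points $x_1, \ldots, x_n$ are distinct and the ramification sequence at $x_i$ is termwise at least $\alpha^i$. By \eqref{eq:total}, the sequence at $x_i$ then equals $\alpha^i$, and there is no other ramification.

Suppose $d > 2g-2$. Then $G^r_d(X)$, if nonempty, is a Grassmann bundle over $\Pic^d(X)$. It is smooth of dimension $g + N(d-g-r)$, so
\begin{equation}
\label{eq:rho}
\dim G^r_d(X) - \sum_{i=1}^n |\alpha^i| = -r(r+2)g.
\end{equation}
The condition at $x_i$ is a Schubert condition of codimension at most $|\alpha^i|$. Therefore every component of $\calZ(\alpha^1, \ldots, \alpha^n)$ has dimension at least $n - r(r+2)g$, which we call the \emph{expected dimension}.

We will use two more facts. First, the projection of $\calZ(\alpha^1, \ldots, \alpha^n)$ to $X^n$ has finite fibers. Indeed, the points determine $L^N$, hence they determine $L$ up to finitely many choices. For fixed $L$, the Wronskian is a morphism from $\Gr(N, H^0(L))$ to a projective space given by linear forms in the Pl\"ucker coordinates, so it is finite.

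Second, for an integer $b\geq 0$ write $\alpha + b = (\alpha_0 + b, \ldots, \alpha_r + b)$. Adding the base divisor $\sum_i b_i x_i$ to a series identifies $\calZ(\alpha^1, \ldots, \alpha^n)$ with $\calZ(\alpha^1 + b_1, \ldots, \alpha^n + b_n)$ over $X^n$.

\subsection{Schubert calculus and the Horn inequalities}
\label{subsec:horn}

Read backwards, a ramification sequence is a partition with at most $N$ parts. It thus defines an irreducible representation of $\GL_N(\bbC)$. We say that $\gamma$ is a \emph{fusion} of $\alpha^1, \ldots, \alpha^s$ if its representation occurs in the tensor product of theirs. In this case $|\gamma| = \sum_i |\alpha^i|$ and $\alpha^i\leq \gamma$ termwise. Equivalently, the Schubert class of $\gamma$ occurs in the product of the Schubert classes of the $\alpha^i$, in any Grassmannian of $N$-planes that is large enough for the class of $\gamma$ to be defined.

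For a subset $J = \{j_1 < \cdots < j_p\}$ of $\{1, \ldots, N\}$, let $\sigma_J$ be the Schubert class on $\Gr(p, N)$ of the partition $(j_p - p, \ldots, j_1 - 1)$. The following theorem is due to Klyachko (\cite{Klyachko}) and Knutson and Tao (\cite{KnutsonTao}). See \cite[Theorem 17]{Fulton} for the version with several factors.

\begin{theorem}
\label{thm:horn}
Let $\lambda^1, \ldots, \lambda^s$ and $\nu$ be weakly decreasing sequences of $N$ nonnegative integers with $|\nu| = \sum_i |\lambda^i|$. The representation of highest weight $\nu$ occurs in the tensor product of those of highest weights $\lambda^i$ if and only if
\begin{equation}
\label{eq:horn}
\sum_{k\in K} \nu_k \leq \sum_{i=1}^s \sum_{j\in J_i} \lambda^i_j
\end{equation}
for all $0<p<N$ and all subsets $J_1, \ldots, J_s, K$ of size $p$ such that $\sigma_K$ occurs in $\sigma_{J_1}\cdots \sigma_{J_s}$.
\end{theorem}

We only need a crude consequence.

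\begin{lemma}
\label{lem:fusion}
Let $\alpha^1, \ldots, \alpha^s$ and $\gamma$ be ramification sequences whose first entries are zero and whose last entries are at most $w$. Suppose that
$$ \sum_{i=1}^s |\alpha^i| \equiv |\gamma| \pmod{N}, \qquad \sum_{i=1}^s \alpha^i_r \geq \frac{N^4 w}{4}. $$
Then $\gamma + b$ is a fusion of $\alpha^1, \ldots, \alpha^s$ for some $b\geq 0$.
\end{lemma}

\begin{proof}
Define $b$ by $|\gamma| + Nb = \sum_i |\alpha^i|$. Since $|\gamma|\leq rw\leq N^4w/4$, we have $b\geq 0$. Let $\lambda^i$ and $\nu$ be $\alpha^i$ and $\gamma + b$ read backwards. For a subset $J$ of size $p$, set
$$ S_J(\lambda) = N\sum_{j\in J}\lambda_j - p|\lambda| = \sum_{j\in J,\ k\notin J} (\lambda_j - \lambda_k). $$
Then \eqref{eq:horn} is equivalent to $S_K(\nu)\leq \sum_i S_{J_i}(\lambda^i)$.

Let $D = p(N-p)\leq N^2/4$. Each term of this inequality has absolute value at most $Dw$. If $J_i = \{1, \ldots, p\}$, then $S_{J_i}(\lambda^i)\geq \lambda^i_1 - \lambda^i_N = \alpha^i_r$. Since the product of the $\sigma_{J_i}$ is nonzero and $\dim \Gr(p,N) = D$, we have $J_i = \{1, \ldots, p\}$ for all but at most $D$ indices. Hence
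$$ \sum_i S_{J_i}(\lambda^i) - S_K(\nu) \geq \sum_i \alpha^i_r - (D^2 + 2D)w \geq 0, $$
because $D^2 + 2D\leq N^4/16 + N^2/2\leq N^4/4$.
\end{proof}

\section{Degenerations of ramification points}
\label{sec:splitting}

In this section we show that a ramification point of type $\gamma$ can be split into points of types $\alpha^1, \ldots, \alpha^s$ whenever $\gamma$ is a fusion of them. We do this first for jets, and then on $X$ under a dimension hypothesis.

\subsection{A local model}
\label{subsec:local}

The simplest case already shows the two kinds of limits that occur.

\begin{example}
Let $r=1$. The pencils $\langle 1, z^3 - 3t^2 z\rangle$ and $\langle z, z^2 + t^2\rangle$ are both simply ramified at $z = \pm t$. As $t\to 0$, the first acquires the ramification sequence $(0,2)$ at the origin. The second acquires $(1,1)$, which is a base point. These are the two fusions of $(0,1)$ and $(0,1)$.
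\end{example}

In general, let $\gamma$ be a fusion of $\alpha^1, \ldots, \alpha^s$. Fix distinct nonzero numbers $u_1, \ldots, u_s$ and an integer $\kappa > \gamma_r + r$, and set
$$ q_t(z) = \prod_{i=1}^s (z - tu_i)^{\kappa}. $$
Let $B$ be the affine space of $N$-tuples of polynomials in $z$ of degree less than $s\kappa$.

Let $C_\gamma\subset B$ be the set of linearly independent tuples whose span has ramification sequence $\gamma$ at the origin. It is the frame bundle over a Schubert cell, so it is irreducible of codimension $|\gamma|$.

Let $S^{\circ}\subset B\times \bbC^{*}$ be the set of pairs $(f, t)$ such that $f$ is linearly independent and its span has ramification sequence $\alpha^i$ at $tu_i$ for all $i$. The condition at $tu_i$ depends only on $f$ modulo $(z-tu_i)^\kappa$. By the Chinese remainder theorem, $S^{\circ}$ is irreducible of codimension $\sum_i |\alpha^i| = |\gamma|$. Let $S$ be its closure in $B\times \bbC$, and let $S_0\subset B$ be the fiber of $S$ over $t = 0$.

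\begin{lemma}
\label{lem:local}
We have $C_\gamma\subset S_0$, and the two sets agree in a neighborhood of every point of $C_\gamma$.
\end{lemma}

\begin{proof}
On $S^{\circ}$ the Wronskian of $f$ is divisible by $\prod_i (z - tu_i)^{|\alpha^i|}$. Divisibility by a monic polynomial is a closed condition, so on $S_0$ the Wronskian is divisible by $z^{|\gamma|}$. A tuple close to a point of $C_\gamma$ is linearly independent and has ramification sequence at most $\gamma$ at the origin. If it lies in $S_0$, then by \eqref{eq:order} its sequence equals $\gamma$. Hence $S_0\subset C_\gamma$ near every point of $C_\gamma$.

Next we exhibit one point of $S_0\cap C_\gamma$. Regard the polynomials of degree at most $\kappa$ as sections of $\OO_{\bbP^1}(\kappa)$. In the Grassmannian of $N$-dimensional spaces of such polynomials, impose ramification at least $\alpha^i$ at $u_i$, and at least
$$ (\kappa - r - \gamma_r, \ldots, \kappa - r - \gamma_0) $$
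at infinity. The last Schubert class is dual to that of $\gamma$. Since $\gamma$ is a fusion of the $\alpha^i$, the product of all these classes is nonzero, so some space satisfies all the conditions. By \eqref{eq:total} it has exactly the stated ramification. In particular it has a basis of monic polynomials $p_0, \ldots, p_r$ with $\deg p_j = \gamma_j + j$. For $t\neq 0$, the polynomials
$$ t^{\gamma_j + j} p_j(z/t), \qquad 0\leq j\leq r, $$
define a point of $S^{\circ}$. As $t\to 0$ they tend to the monomials $z^{\gamma_j + j}$, which give a point of $S_0\cap C_\gamma$.

Since $S$ is irreducible and $t$ is not constant on it, $S_0$ has pure codimension $|\gamma|$ in $B$. A component of $S_0$ through the point just found lies in $C_\gamma$ near that point, and it has the same dimension as $C_\gamma$. As $C_\gamma$ is irreducible, this component contains $C_\gamma$.
\end{proof}

\subsection{A splitting criterion}
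\label{subsec:criterion}

Let $\gamma^0, \ldots, \gamma^m$ be ramification sequences of total weight $N(d+rg-r)$, where $d > 2g-2$. Fix a point $y_0\in X$, and let $\calY\subset \calZ(\gamma^0, \ldots, \gamma^m)$ be the locus where the point of type $\gamma^0$ is $y_0$. Suppose that $\{1, \ldots, n\}$ is divided into nonempty subsets $I_0, \ldots, I_m$, and that $\gamma^j$ is a fusion of the sequences $\alpha^i$ with $i\in I_j$.

\begin{proposition}
\label{prop:splitting}
Suppose that $\calY$ has dimension at most $m - r(r+2)g$ at some point $\xi$. Then $\calZ(\alpha^1, \ldots, \alpha^n)$ is nonempty and has a component of dimension $n - r(r+2)g$.
\end{proposition}

\begin{proof}
Write $\xi = (L, V, y_0, \ldots, y_m)$. Choose disjoint coordinate disks centered at the points $y_j$, with coordinates $z_j$. For each $j$ take the local model of Section~\ref{subsec:local} for $\gamma^j$ and $(\alpha^i)_{i\in I_j}$. Denote its data by $(u_i)_{i\in I_j}$, $q^j_t$, $B^j$ and $S^j$.

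For small $\eta_1, \ldots, \eta_m, t\in \bbC$, and with $\eta_0 = 0$, define points $x_1, \ldots, x_n$ by
\begin{equation}
\label{eq:cluster}
z_j(x_i) = \eta_j + tu_i, \qquad i\in I_j.
\end{equation}
They are distinct when $t\neq 0$. Since the $u_i$ are nonzero, \eqref{eq:cluster} parameterizes a submanifold of $X^n$ of dimension $m+1$.

Let $\Omega$ be a small neighborhood of $o = ((L,V), 0, 0)$ in the manifold $G^r_d(X)\times \bbC^m\times \bbC$, the last two factors having coordinates $\eta$ and $t$. Choose a holomorphically varying basis of the series, and trivialize the Poincar\'e bundle over the disks. On the $j$-th disk the basis becomes an $N$-tuple of holomorphic functions of $z = z_j - \eta_j$. Take their remainders under Weierstrass division by $q^j_t(z)$. Together with $t$, these define a holomorphic map
$$ \rho_j: \Omega\to B^j\times \bbC. $$
Set $\calT = \bigcap_j \rho_j^{-1}(S^j)$.

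When $t=0$ the remainders are Taylor polynomials, of length sufficient to detect the sequence $\gamma^j$. By Lemma~\ref{lem:local}, we have $o\in \calT$, and the germ of $\calT\cap \{t=0\}$ at $o$ is the germ of $\calY$ at $\xi$. It therefore has dimension at most $m - r(r+2)g$.

On the other hand, $S^j$ has pure codimension $|\gamma^j|$ in a smooth space. Hence $\calT$ has codimension at most $\sum_j |\gamma^j|$ in $\Omega$ at each of its points. By \eqref{eq:rho},
$$ \dim_o \calT\geq m + 1 - r(r+2)g. $$
We conclude that equality holds, and that $\calT$ contains points with $t\neq 0$ arbitrarily close to $o$. Take such a point $o'$, close enough that $\dim_{o'}\calT\leq m+1 - r(r+2)g$.

For $t\neq 0$, a function and its remainder have the same jets at the points $x_i$, up to the order used in the local model. Having ramification at least $\alpha^i$ is a closed rank condition on these jets. Hence $\calT\cap\{t\neq 0\}$ is precisely the part of $\calZ(\alpha^1, \ldots, \alpha^n)$ over the submanifold \eqref{eq:cluster} that lies in $\Omega$. In particular $o'$ is a point of $\calZ(\alpha^1, \ldots, \alpha^n)$. The submanifold is cut out by $n-m-1$ equations, so
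$$ \dim_{o'} \calZ(\alpha^1, \ldots, \alpha^n)\leq n - r(r+2)g. $$
The opposite inequality holds by Section~\ref{subsec:spaces}.
\end{proof}

\begin{remark}
The dimension hypothesis is not automatic, however many ramification points there are. Compose a general map $X\to \bbP^1$ of large degree with the rational normal curve. The resulting series have some number $n$ of ramification points, all of type $(0, 1, \ldots, r)$, and they form a family of dimension $n-3g$. This exceeds the expected dimension whenever $r\geq 2$ and $g\geq 1$.
\end{remark}

\section{Linear series whose Wronskian is a perfect power}
\label{sec:seed}

We now construct the series to which Proposition~\ref{prop:splitting} will be applied. Set
\begin{equation}
\label{eq:constants}
\ell = 6N^3(g+1), \qquad m = \ell + (r+2)g \leq 7N^3(g+1),
\end{equation}
and define
\begin{equation}
\label{eq:gamma}
\gamma^0 = (0, N(\ell-1), \ldots, N(\ell-1)), \qquad \gamma^1 = \cdots = \gamma^m = (0, \ldots, 0, N).
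\end{equation}
By \eqref{eq:total}, the corresponding degree is $2g + N\ell$.

\begin{theorem}
\label{thm:seed}
For every curve $X$ of genus $g$ there is a point $(L, V, y_0, \ldots, y_m)$ of $\calZ(\gamma^0, \ldots, \gamma^m)$ at which the locus $\calY$, obtained by keeping $y_0$ fixed, has dimension at most $m - r(r+2)g$.
\end{theorem}

The idea is to fix $r$ of the $N$ sections. The Wronskian is then linear in the last section, and the condition that it be an $N$-th power becomes a bounded number of homogeneous equations on the root.

\subsection{The Wronskian as a linear operator}
\label{subsec:operator}

Fix a line bundle $A$ of degree $2g+r$ and a theta characteristic $\theta$, and set $M = A\otimes \theta^r$. Then
$$ \deg M = (r+2)g, \qquad M^N = A^N\otimes K_X^{Nr/2}. $$
Let $U\subset H^0(A)$ be a general subspace of dimension $r$.

We claim that every ramification point of $U$ has weight one. For any $x\in X$ and $j\leq r+1$, the subspace $H^0(A(-jx))$ has codimension $j$ in $H^0(A)$. If $U$ has weight at least two at $x$, then either it contains a nonzero section vanishing to order $r+1$ at $x$, or $r\geq 2$ and it contains a pencil vanishing to order $r-1$ at $x$. Both conditions have codimension at least two in the Grassmannian. As $x$ varies in a curve, the claim follows.

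Thus the ramification divisor $\Sigma$ of $U$ is reduced. At its points the vanishing orders of $U$ are $0, \ldots, r-2, r$. By \eqref{eq:total} in rank $r-1$,
$$ \deg \Sigma = r(r+1)g + r. $$

Choose a point $y_0\notin \Sigma$, and write $X^{\circ} = X\setminus \{y_0\}$. Fix a basis $f_1, \ldots, f_r$ of $U$ and consider the differential operator
$$ W(v) = \Wr(f_1, \ldots, f_r, v) $$
from meromorphic sections of $A$ to meromorphic sections of $M^N$. It has order $r$ and holomorphic coefficients, and its kernel is $U$. By \eqref{eq:order} it has the following properties.
\begin{itemize}
\item[(W1)] At a point outside $\Sigma$, if $v$ has order $j$ with $j\geq r$ or $j<0$, then $W(v)$ has order $j-r$.
\item[(W2)] At a point of $\Sigma$, if $v$ has order $j$ with $j\geq r+1$ or $j = r-1$, then $W(v)$ has order $j-r+1$.
\end{itemize}

Define
$$ Q = H^0(X^{\circ}, M^N)\big/ W\big(H^0(X^{\circ}, A)\big), $$
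where sections are algebraic, and let $\pi$ be the quotient map. By (W1) at $y_0$, for each $k\geq 1$ the cokernel of
$$ W: H^0\big(A((Nk-r)y_0)\big)\to H^0\big(M^N(Nky_0)\big) $$
injects into $Q$. These cokernels form an increasing sequence that exhausts $Q$. By Riemann--Roch each has dimension
$$ \big(N(r+2)g + Nk + 1 - g\big) - \big(g + Nk + 1 - r\big), $$
which does not depend on $k$. Hence
\begin{equation}
\label{eq:c}
c := \dim Q = r(r+3)g + r.
\end{equation}
Let $Q_0\subset Q$ be the image of the sections that vanish along $2\Sigma$.

Our task is to solve $\pi(h^N) = 0$ transversally, with $h$ a section of $M$ that has simple zeros away from $\Sigma$.

\subsection{A first solution}
\label{subsec:first}

Set $\ell_0 = c + 2\deg \Sigma$. By Riemann--Roch, $H^0(M(\ell_0y_0 - 2\Sigma))$ has dimension greater than $c$. The condition $\pi(h^N) = 0$ consists of $c$ homogeneous equations, so it has a nonzero solution $h_0$ in this space.

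Let $E$ be the divisor of zeros of $h_0$ on $X^{\circ}$. Then $E\geq 2\Sigma$ and
$$ \deg E\leq \deg M + \ell_0 = (3r^2 + 6r + 2)g + 3r < 3N^2(g+1). $$
In particular,
\begin{equation}
\label{eq:room}
(2r+1)\deg E\leq \ell - 1, \qquad \ell_0 < \ell.
\end{equation}
Since $\deg E\geq 2\deg\Sigma > \deg M$, the section $h_0$ has a pole at $y_0$.

We know nothing about the multiplicities in $E$. Nevertheless, the equations become transverse at $h_0$ in the directions of $Q_0$ once we allow a higher order pole. Set
$$ H = H^0\big(M((\ell-1)y_0 - E)\big). $$

\begin{lemma}
\label{lem:onto}
The linear map $H\to Q_0$ given by $\delta\mapsto \pi(h_0^r\delta)$ is surjective.
\end{lemma}

\begin{proof}
Let $\sigma\in H^0(X^{\circ}, M^N)$ vanish along $2\Sigma$. Write $E = \sum_x e_x x$. By (W1) and (W2) we can solve $W(v) = \sigma$ term by term near each point $x$ of $E$. This gives a holomorphic germ $v_x$ such that $\sigma - W(v_x)$ vanishes to order at least $Ne_x$. Similarly, there is a meromorphic germ $v_0$ at $y_0$ such that $\sigma - W(v_0)$ has a pole of order at most $r$.

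Let $D = \sum_x (Ne_x + r)x$, the sum being over the support of $E$. By \eqref{eq:room} we have $\deg D\leq \ell-1$, so
$$ H^1\big(A((\ell-1)y_0 - D)\big) = 0. $$
Hence there is a section $v\in H^0(X^{\circ}, A)$ such that each $v - v_x$ vanishes to order at least $Ne_x + r$, and $v - v_0$ has a pole of order at most $\ell-1$.

It follows that $\sigma - W(v)$ vanishes along $NE$ and has a pole of order at most $\ell - 1 + r$ at $y_0$. Since $h_0$ has a pole at $y_0$, the section
$$ \delta = \frac{\sigma - W(v)}{h_0^r} $$
belongs to $H$. It satisfies $\pi(h_0^r\delta) = \pi(\sigma)$.
\end{proof}

\subsection{A transverse solution}
\label{subsec:transverse}

Consider the homogeneous polynomial map
$$ F: H^0(M(\ell y_0))\to Q, \qquad F(h) = \pi(h^N). $$
Note that $M(\ell y_0)$ has degree $m$.

\begin{proposition}
\label{prop:transverse}
There is a section $h$ of $M(\ell y_0)$ with $m$ simple zeros, none of them in $\Sigma\cup\{y_0\}$, such that $F(h) = 0$ and the differential of $F$ at $h$ is surjective.
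\end{proposition}

\begin{proof}
Choose $v_1\in H^0(X^{\circ}, A)$ of order exactly $r-1$ at each point of $\Sigma$. By (W2), $W(v_1)$ is nonzero at these points, so it has an $N$-th root near each of them. By \eqref{eq:room} we have $H^1(M((\ell-1)y_0 - E)) = 0$. We can therefore prescribe the restriction of a section of $M(\ell y_0)$ to the subscheme $E + y_0$. Choose a section $h_1$ of $M(\ell y_0)$ that is nonzero at every point of $E + y_0$ and satisfies
$$ h_1^N\equiv W(v_1) \quad \text{along } 2\Sigma. $$

Let $\varepsilon\in \bbC$ and $\delta\in H$. Since $h_0$ and $\delta$ vanish along $2\Sigma$, the section $(h_0 + \varepsilon h_1 + \delta)^N$ agrees with $W(\varepsilon^Nv_1)$ along $2\Sigma$. Hence
$$ F(h_0 + \varepsilon h_1 + \delta)\in Q_0. $$
This expression vanishes at $(\varepsilon, \delta) = (0,0)$, and by Lemma~\ref{lem:onto} its derivative in $\delta$ there maps onto $Q_0$. The implicit function theorem gives a holomorphic arc $\delta(\varepsilon)\in H$ with $\delta(0) = 0$ such that
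$$ h_\varepsilon = h_0 + \varepsilon h_1 + \delta(\varepsilon) $$
satisfies $F(h_\varepsilon) = 0$. We show that $h = h_\varepsilon$ has the required properties for small $\varepsilon\neq 0$.

As a section of $M(\ell y_0)$, $h_0$ vanishes exactly at the points of $E + y_0$. Let $x$ be one of them, with local coordinate $z$. Every element of $H$ vanishes at $x$ as a section of $M(\ell y_0)$, so
$$ h_\varepsilon(x) = \varepsilon h_1(x), \qquad h_1(x)\neq 0. $$
Thus $h_\varepsilon$ is nonzero on $\Sigma\cup\{y_0\}$ for $\varepsilon\neq 0$. Moreover, near $(x, 0)$ the function $h_\varepsilon(z)$ is a unit times $\varepsilon - \psi(z)$, where $\psi$ is holomorphic. The function $\psi$ is not constant, because $h_0\neq 0$. A small $\varepsilon\neq 0$ is not a critical value of $\psi$ near $x$, so the zeros of $h_\varepsilon$ near $x$ are simple. This accounts for all zeros of $h_\varepsilon$.

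Finally, the differential of $F$ at $h_\varepsilon$ is $\delta\mapsto N\pi(h_\varepsilon^r\delta)$. It maps $H$ into $Q_0$. It maps $H$ onto $Q_0$ when $\varepsilon = 0$, and hence also when $\varepsilon$ is small. For $\varepsilon\neq 0$ the section $h_\varepsilon$ is invertible along $\Sigma$. So as $\delta$ ranges over $H^0(M(\ell y_0))$, the restriction of $h_\varepsilon^r\delta$ to $2\Sigma$ takes every value. The differential therefore also maps onto $Q/Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Take $h$ as in Proposition~\ref{prop:transverse}, and let $y_1, \ldots, y_m$ be its zeros. There is a section $v\in H^0(X^{\circ}, A)$ with $W(v) = h^N$. By (W1), $v$ has a pole of order exactly $e = N\ell - r$ at $y_0$. Set
$$ L = A(ey_0), \qquad V = U\oplus \bbC v\subset H^0(L). $$
At $y_0$ the vanishing sequence of $V$ is $(0, e, e+1, \ldots, e+r-1)$. Since $e - 1 = N(\ell-1)$, the ramification sequence there is $\gamma^0$. On $X^{\circ}$ the Wronskian of $V$ is $h^N$, so the only other ramification points are $y_1, \ldots, y_m$, each of weight $N$. At these points $U$ already has vanishing orders $0, \ldots, r-1$, so the ramification sequence is $(0, \ldots, 0, N)$. We have found a point $\xi$ of $\calY$.

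It remains to bound the dimension of $\calY$ at $\xi$. For any $(L', V', y_0, y_1', \ldots, y_m')$ in $\calY$, the sections of $V'$ that vanish at $y_0$ form an $r$-dimensional subspace of $H^0(L'(-ey_0))$. This defines a morphism
$$ \calY\to G^{r-1}_{2g+r}(X), $$
whose target has dimension $g + r(g+1)$. It sends $\xi$ to $(A, U)$.

Consider a point near $\xi$ in the fiber over $(A, U)$. It has $L' = L$ and $V' = U\oplus \bbC v'$, where $W(v')$ has divisor
$$ N(y_1' + \cdots + y_m' - \ell y_0). $$
So $\OO_X(y_1' + \cdots + y_m')$ differs from $M(\ell y_0)$ by an $N$-torsion line bundle. That bundle is trivial at $\xi$, hence near $\xi$. Thus $y_1' + \cdots + y_m'$ is the divisor of a section $h'$ of $M(\ell y_0)$, and $h'^N$ is a multiple of $W(v')$. In particular $F(h') = 0$. The divisor determines $V'$, since the kernel of $W$ is $U$. Therefore the fiber injects, near $\xi$, into the zero locus of $F$ in
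$$ \bbP H^0(M(\ell y_0))\cong \bbP^{m-g}. $$
By Proposition~\ref{prop:transverse}, this zero locus has dimension $m - g - c$ at $[h]$. Using \eqref{eq:c} we obtain
$$ \dim_\xi \calY\leq g + r(g+1) + (m - g - c) = m - r(r+2)g. \qedhere $$
\end{proof}

\section{Existence of linear series with prescribed ramification}
\label{sec:existence}

To prove Theorem~\ref{thm:main}, we sort the prescribed sequences into $m+1$ groups, one for each ramification point of the series in Theorem~\ref{thm:seed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$, $m$ and $\gamma^j$ be as in \eqref{eq:constants} and \eqref{eq:gamma}. Order the sequences so that
$$ 1\leq \alpha^1_r\leq \cdots\leq \alpha^n_r = w. $$
Starting from the index $1$, form $m + \lfloor\log_2 w\rfloor$ consecutive blocks of $N^5$ indices each. They use at most
$$ 7N^8(g+1) + N^5\log_2 w\leq n/2 $$
indices. Call a block \emph{balanced} if its largest value of $\alpha^i_r$ is at most twice its smallest. Across an unbalanced block the value more than doubles, so there are at most $\lfloor \log_2 w\rfloor$ such blocks. Choose $m$ balanced blocks.

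Any list of at least $N$ integers has a nonempty sublist whose sum is divisible by $N$. Extracting such sublists repeatedly from the weights $|\alpha^i|$ in the $j$-th chosen block, we obtain a subset $I_j$ of that block such that
$$ \sum_{i\in I_j}|\alpha^i|\equiv 0 \pmod N, \qquad |I_j| > N^5 - N\geq N^5/2. $$
Since the block is balanced and every $\alpha^i_r$ is positive, we have
$$ \sum_{i\in I_j}\alpha^i_r\geq \frac{N^4}{4}\max\Big\{N,\ \max_{i\in I_j}\alpha^i_r\Big\}. $$
By Lemma~\ref{lem:fusion}, $\gamma^j + b_j$ is a fusion of $(\alpha^i)_{i\in I_j}$ for some $b_j\geq 0$.

Let $I_0$ consist of all remaining indices. Its total weight is divisible by $N$, and so is $|\gamma^0|$. It contains every index $i > n/2$. The two hypotheses of the theorem therefore give
$$ \sum_{i\in I_0}\alpha^i_r\geq \frac{N^4w}{2}, \qquad \sum_{i\in I_0}\alpha^i_r\geq \frac n2\geq 7N^8(g+1)\geq \frac{N^4}{4}\cdot N(\ell-1). $$
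By Lemma~\ref{lem:fusion} again, $\gamma^0 + b_0$ is a fusion of $(\alpha^i)_{i\in I_0}$ for some $b_0\geq 0$.

Now add the base divisor $\sum_j b_jy_j$ to the series of Theorem~\ref{thm:seed}. We obtain a point of $\calZ(\gamma^0 + b_0, \ldots, \gamma^m + b_m)$, of degree greater than $2g-2$. By Section~\ref{subsec:spaces}, the locus with $y_0$ fixed still has dimension at most $m - r(r+2)g$ there. Proposition~\ref{prop:splitting} shows that $\calZ(\alpha^1, \ldots, \alpha^n)$ is nonempty and has a component of dimension $n - r(r+2)g$. The series it parameterizes are base point free, because $\alpha^i_0 = 0$ for all $i$.
\end{proof}

\begin{remark}
Some inequality comparing $\sum_i \alpha^i_r$ with $w$ is necessary, whatever the value of $n$. A vanishing order is at most the degree, so $w + r\leq d$. Then \eqref{eq:total} gives
$$ r\sum_i \alpha^i_r\geq \sum_i |\alpha^i|\geq (r+1)w. $$
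\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:plucker}]
The ``only if'' part is \eqref{eq:plucker}. Conversely, suppose that all $\beta_k$ are nonnegative. Summing \eqref{eq:plucker} with weights gives
$$ \sum_{k=0}^{r-1}(r-k)\beta_k = N(d_0 + rg - r). $$
Take $\beta_k$ copies of $\epsilon_k$ for each $k$. The total weight of this list is $N(d_0 + rg - r)$, and it has $w = 1$. Each weight is at most $r$, so the length $n$ of the list satisfies
$$ n\geq d_0 - r\geq 14N^8(g+1). $$
By Theorem~\ref{thm:main} there is an irreducible family $\calZ$, of dimension $n - r(r+2)g$, of base point free series with exactly these ramification sequences. The corresponding maps have $\beta_k$ simple stationary points of type $k$ and no other stationary points. The linear system \eqref{eq:plucker} determines the degrees of the associated curves from the $\beta_k$, so these degrees are $d_0, \ldots, d_{r-1}$.

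It remains to find a birational member of $\calZ$. Suppose that a member factors through a cover $\varphi: X\to X'$ of degree at least two, where $X'$ is the normalization of the image. At a ramification point of $\varphi$, all vanishing orders would be multiples of the ramification index. This would give $\alpha_r\geq r\geq 2$, which is excluded. So $\varphi$ is \'etale, and the set of stationary points is a union of fibers of $\varphi$.

Up to isomorphism, $X$ has only countably many \'etale quotients. There are no nontrivial ones for $g=0$, they correspond to finite subgroups for $g=1$, and there are finitely many for $g\geq 2$ by the theorem of de Franchis and Severi. For each $\varphi$, the configurations of $n$ points that are unions of fibers form a set of dimension at most $n/2$. On the other hand, $\calZ\to X^n$ has finite fibers, so its image has dimension
$$ n - r(r+2)g > n/2. $$
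Hence a very general member of $\calZ$ is birational onto its image.
\end{proof}

\section{Space curves and curves with one stationary type}
\label{sec:examples}

We end with two special cases.

\subsection{Space curves}

For $r=3$, the numbers $d_0$, $d_1$ and $d_2$ are the classical degree, rank and class. The numbers $\beta_0$, $\beta_1$ and $\beta_2$ count cusps, inflectional tangents and stationary osculating planes.

\begin{corollary}
Let $X$ be a curve of genus $g$, and let $d_0\geq 15\cdot 4^8(g+1)$. Then $X$ is birational to a nondegenerate space curve of degree $d_0$, rank $d_1$ and class $d_2$ if and only if
$$ \frac{d_0 + d_2}{2} - (g-1)\leq d_1\leq 2\min\{d_0, d_2\} + 2g-2. $$
\end{corollary}

\begin{proof}
The first inequality says that $\beta_1\geq 0$. The second says that $\beta_0\geq 0$ and $\beta_2\geq 0$. Apply Theorem~\ref{thm:plucker}.
\end{proof}

\begin{example}
Take $d_1 = 2d_0 + 2g-2$ and $d_2 = d_0$. The only stationary points are then $2d_0 + 6g - 6$ inflections. These are the characters of the contact curves of \cite{Bryant}, which are self-dual. Taking instead $d_2 = d_0+1$, we obtain an immersed space curve with exactly two stationary osculating planes and $2d_0 + 6g - 7$ inflections. Its degree and class differ, so it cannot be self-dual.
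\end{example}

\subsection{A single stationary type}

\begin{corollary}
Let $r\geq 2$, $0\leq k\leq r-1$ and $d\geq 15(r+1)^8(g+1)$. A curve of genus $g$ has a nondegenerate map of degree $d$ to $\bbP^r$, all of whose associated curves other than the $k$-th are immersions, if and only if $r-k$ divides $(r+1)(d+rg-r)$.
\end{corollary}

\begin{proof}
Such a map satisfies $(r-k)\beta_k = (r+1)(d+rg-r)$, so the condition is necessary. Conversely, apply Theorem~\ref{thm:main} to $n = (r+1)(d+rg-r)/(r-k)$ copies of $\epsilon_k$. Its hypotheses hold because $w=1$ and $n\geq d - r$.
\end{proof}

\end{document}
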